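# Hodge modules and the cohomology of the Mumford quotient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a reductive group $G$ act on a polarized projective variety $(X,L)$ with arbitrary singularities. We prove that quantization commutes with reduction, in every cohomological degree and every Hodge degree, with coefficients in any equivariant mixed Hodge module. There is no assumption on the stabilizers. The main step extends to the Mumford quotient map Saito's theorem that the graded de Rham complex commutes with projective direct images. The theorems of Guillemin–Sternberg, Teleman and Braverman on the cohomology of $L$ are the case of Hodge degree zero and constant coefficients. The proof does not use the stratification of the unstable set.

## 1. Introduction

### 1.1. Cohomology of the semistable locus

Let $G$ be a complex reductive group of dimension $r$, with Lie algebra $\mathfrak g$. Let $X$ be a $G$-variety which is projective over an affine variety, and let $L$ be an ample $G$-equivariant line bundle on $X$. Denote by $X^{ss}$ the semistable locus [MFK].

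For smooth projective $X$, the restriction $H^j(X,L)^G\to H^j(X^{ss},L)^G$ is an isomorphism for all $j$ [Te]. For singular $X$ this is false (Remark 1.2), and $\mathcal O_X$ has to be replaced by a complex which takes the singularities into account. Saito's theory provides such complexes. A mixed Hodge module $\mathcal M$ has graded de Rham complexes $\mathrm{gr}_p\mathrm{DR}(\mathcal M)$, $p\in\mathbb Z$. If $\mathcal M$ is $G$-equivariant, these have a Cartan model
$$\mathcal C_p(\mathcal M)=\bigoplus_{j\ge0}\mathrm{gr}_{p+j}\mathrm{DR}(\mathcal M)\otimes S^j\mathfrak g^*[-2j],$$
whose differential is described in §2.2. If $X$ is smooth of dimension $d$ and $\mathcal M=\mathbb Q_X[d]$, then $\mathcal C_0(\mathcal M)=\mathcal O_X[d]$. In this case $\mathcal C_{-p}(\mathcal M)$ is, up to a shift, the complex of equivariant $p$-forms
$$\Omega^p\to\Omega^{p-1}\otimes\mathfrak g^*\to\dots\to\mathcal O\otimes S^p\mathfrak g^* .$$

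Our first result is the following.

**Theorem 1.1.** *For every $G$-equivariant mixed Hodge module $\mathcal M$ on $X$ and all $j,p\in\mathbb Z$, restriction is an isomorphism*
$$H^j\big(X,\mathcal C_p(\mathcal M)\otimes L\big)^G\ \xrightarrow{\ \sim\ }\ H^j\big(X^{ss},\mathcal C_p(\mathcal M)\otimes L\big)^G .$$

One can take for $\mathcal M$ the intersection complex $\mathrm{IC}_X$, or a local cohomology module. One can also take either of the extensions $\mathcal H^0j_*$, $\mathcal H^0j_!$ of an equivariant admissible variation of mixed Hodge structure on a smooth open subset. In particular, the theorem applies to non-compact varieties, with the boundary conditions given by Hodge theory.

**Remark 1.2.** Let $C=\{f(x,y,z)=0\}$ be a smooth plane quartic and let $X\subset\mathbb P^3$ be the projective cone over $C$. Let $G=\mathbb C^*$ scale $x,y,z$. Linearize $L=\mathcal O(2)$ so that its invariant sections are the quadrics of degree one in $x,y,z$. Then $G$ acts freely on $X^{ss}$, the quotient is $C$, and $L$ descends to $K_C$. Hence $H^1(X^{ss},L)^G=\mathbb C$, while $H^1(X,L)=0$. Theorem 1.1 for $\mathrm{IC}_X$ and $p=0$ replaces $\mathcal O_X$ by $R\pi_*\mathcal O_{\tilde X}$, where $\pi$ is a resolution. This restores the equality.

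### 1.2. Historical remarks

For $X$ smooth and the sheaf $L$ itself, Guillemin and Sternberg [GS] treated $j=0$. The equality of Euler characteristics is due to Meinrenken [Me] and Tian–Zhang [TZ], and to Meinrenken–Sjamaar [MS] for singular quotients. Teleman [Te] proved the equality in each degree. He also treated rational singularities and, for smooth $X$, equivariant forms. Braverman [Br] gave an analytic proof for free actions, which Zhang [Zh] extended to singular quotients. Halpern-Leistner [HL] extended Teleman's theorem to complexes satisfying weight inequalities along the unstable strata.

If $\mathcal M$ is a summand of the direct image of the constant module under a projective map from a smooth $G$-variety, Theorem 1.1 can be approached through [Te] and the decomposition theorem. The argument below needs no geometric origin for $\mathcal M$.

On the topological side, Kinjo [Ki] showed that good moduli morphisms preserve purity and satisfy the decomposition theorem. The idea of approximating a quotient map by proper maps goes back to Davison and Meinhardt [DM]. Degeneration of the Hodge-to-de Rham spectral sequence for smooth quotient stacks was proved in [Te], [HLP] and [KP]. Hodge modules on Deligne–Mumford stacks are studied in [CMZ]. The new point here is that an approximation can be chosen so that it also computes *coherent* cohomology. To my knowledge, Theorem 1.3 below is new even for smooth $X$ and constant coefficients.

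### 1.3. Passing to the Mumford quotient

Let $q:X^{ss}\to Y=X/\!/G$ be the quotient map. Denote by $q^G_*\mathcal M$ the direct image of $\mathcal M$ from the stack $[X^{ss}/G]$ to $Y$. It is a complex of mixed Hodge modules, bounded below but usually not above. It satisfies $H^*(Y,q^G_*\mathcal M)=H^*_G(X^{ss},\mathcal M)$.

**Theorem 1.3.** *Assume that $Y$ is projective. Then, for every $p$,*
$$\big(q_*\mathcal C_p(\mathcal M)\big)^G\ \simeq\ \mathrm{gr}_p\mathrm{DR}\big(q^G_*\mathcal M\big)\quad\text{in }D^b_{coh}(Y).\tag{1.1}$$
*If $L|_{X^{ss}}=q^*L_0$, it follows that*
$$H^j\big(X,\mathcal C_p(\mathcal M)\otimes L\big)^G\ \simeq\ H^j\big(Y,\mathrm{gr}_p\mathrm{DR}(q^G_*\mathcal M)\otimes L_0\big).\tag{1.2}$$

The right-hand side of (1.1) is defined by truncation, see §2.1. The isomorphism of Theorem 1.1 is canonical. Our proof of (1.1) uses a cancellation argument and does not give a canonical one.

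**Corollary 1.4.** *Assume that $Y$ is projective. In* (b) *and* (c) *assume also that $L|_{X^{ss}}=q^*L_0$.*

(a) *For all $j$ and $p$, one has $H^j(X^{ss},\mathcal C_p(\mathcal M))^G\simeq\mathrm{gr}^F_pH^j_G(X^{ss},\mathcal M)$.*

(b) *If $\mathcal M$ is pure, then the modules $\mathcal R^b=\mathcal H^bq^G_*\mathcal M$ are pure, and*
$$H^j\big(X,\mathcal C_p(\mathcal M)\otimes L\big)^G\simeq\bigoplus_{b\ge j}H^{j-b}\big(Y,\mathrm{gr}_p\mathrm{DR}(\mathcal R^b)\otimes L_0\big).$$

(c) *If $X$ is irreducible and has a stable point, then $H^{j+r}(Y,\mathrm{gr}_p\mathrm{DR}(\mathrm{IC}_Y)\otimes L_0)$ is a direct summand of $H^j(X,\mathcal C_p(\mathrm{IC}_X)\otimes L)^G$.*

Part (a) is the degeneration of the equivariant Hodge-to-de Rham spectral sequence, with arbitrary singularities and coefficients.

### 1.4. The case of a free action

Suppose that $X$ is projective and that $G$ acts freely on $X^{ss}$. Then $L$ descends to a line bundle $L_0$, and $\mathcal M|_{X^{ss}}=q^*\mathcal M_0[r]$ for a mixed Hodge module $\mathcal M_0$ on $Y$. Let $(M,F)$ and $(M_0,F)$ be the underlying filtered right $\mathcal D$-modules, and let $s$ be the least integer with $F_sM\neq0$.

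**Corollary 1.5.** *Under these assumptions,*
$$H^j\big(X,\mathcal C_p(\mathcal M)\otimes L\big)^G\simeq H^{j+r}\big(Y,\mathrm{gr}_p\mathrm{DR}(\mathcal M_0)\otimes L_0\big),$$
*and both sides vanish for $j>-r$. Moreover,*
$$H^j(X,F_sM\otimes L^{-1})^G\simeq H^{j-r}(Y,F_{s+r}M_0\otimes L_0^{-1}).$$

For smooth $X$, constant $\mathcal M$ and $p=0$, the first formula is the theorem of [Br].

### 1.5. Outline of the proof

Let $P$ be a product of many projective spaces on which $G$ acts. The action on $P$ is free and proper outside a subset of very large codimension. So the Mumford quotient $\bar U$ of $X^{ss}\times P$ agrees with the stack $[(X^{ss}\times P)/G]$ outside such a subset. This subset affects neither topological nor coherent cohomology in low degrees. Since $\bar U$ is projective over $Y$, Saito's theory applies to it (Theorem 3.1). Cancelling the cohomology of $P$ gives Theorem 1.3.

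To prove Theorem 1.1, we apply the same construction to the affine cone over $X$. The local cohomology along the null cone then becomes the local cohomology of a Hodge module at the vertex of the quotient cone. The latter has no positive weights under dilations (Theorem 3.2), whereas $L$ corresponds to weight one.

## 2. The graded de Rham complex and its Cartan model

### 2.1. Saito's theorems

Let $\mathcal M$ be a mixed Hodge module on a closed subvariety $X$ of a smooth variety $Z$. Let $(M,F)$ be its underlying filtered right $\mathcal D_Z$-module. Then $\mathrm{gr}_p\mathrm{DR}(\mathcal M)$ is the Koszul complex with term $\mathrm{gr}^F_{p-k}M\otimes\Lambda^kT_Z$ in degree $-k$. We use the following results of [Sa1], [Sa2]; see also [KS, §4].

**(S1)** The terms of this complex are coherent $\mathcal O_X$-modules, and the complex is acyclic for $p\gg0$. It defines an exact functor $D^b\mathrm{MHM}(X)\to D^b_{coh}(X)$, which is independent of $Z$. One has $\mathrm{gr}_p\mathrm{DR}(K(-i))=\mathrm{gr}_{p+i}\mathrm{DR}(K)$.

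**(S2)** If $f$ is projective, there is a natural isomorphism $Rf_*\,\mathrm{gr}_p\mathrm{DR}(K)\simeq\mathrm{gr}_p\mathrm{DR}(f_*K)$. In particular, $H^j(X,\mathrm{gr}_p\mathrm{DR}\,K)=\mathrm{gr}_p^FH^j(X,K)$ for projective $X$.

**(S3)** There is a natural isomorphism $\mathrm{gr}_p\mathrm{DR}(\mathbb D\mathcal M)\simeq R\mathcal Hom(\mathrm{gr}_{-p}\mathrm{DR}(\mathcal M),\omega_X^\bullet)$.

**(S4)** Pure modules are semisimple. They are the sums of intermediate extensions of polarizable variations of Hodge structure. Projective direct images preserve purity, and a bounded pure complex is the sum of its shifted cohomology modules.

**(S5)** If $X$ is projective and $H$ is ample, then $H^j(X,\mathrm{gr}_p\mathrm{DR}(\mathcal M)\otimes H)=0$ for $j>0$.

Let $K$ be a complex which is only bounded below. Then $\tau_{\le m}\,\mathrm{gr}_p\mathrm{DR}(\tau_{\le n}K)$ is independent of $n\ge m+\dim Z$, and we denote it by $\tau_{\le m}\,\mathrm{gr}_p\mathrm{DR}(K)$. Formula (1.1) says that, for all large $m$, this complex is isomorphic to the left-hand side.

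For equivariant modules we refer to [Ac] and [Tu]. We use descent along principal bundles, and the direct image $q^G_*$ with its localization triangles and projective bundle formula. For a connected group, an equivariant structure is unique and is inherited by subquotients.

For a smooth map $g$ of relative dimension $e$, put $g^\dagger\mathcal M=g^*\mathcal M[e]$. Its underlying module is $g^*M\otimes\omega_g$, with filtration $F_p=g^*F_{p+e}M\otimes\omega_g$.

### 2.2. The Cartan model

Suppose now that $X\subset Z$ and $\mathcal M$ are $G$-equivariant. The infinitesimal action of $\xi\in\mathfrak g$ on $M$ is, up to sign, the action of the vector field $\xi_Z$. It preserves each $F_pM$. Hence the symbol of $\xi_Z$ acts by zero on $\mathrm{gr}^FM$. Put
$$\mathcal C_p(\mathcal M)=\bigoplus_{j,k}\mathrm{gr}^F_{p+j-k}M\otimes\Lambda^kT_Z\otimes S^j\mathfrak g^*,$$
where the $(j,k)$ summand has degree $2j-k$. The differential is $\delta+\kappa$. Here $\delta$ is the Koszul differential, and
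$$\kappa=\sum_a(\xi_{a,Z}\wedge\,\cdot\,)\otimes\xi^a$$
for dual bases $\xi_a$, $\xi^a$ of $\mathfrak g$, $\mathfrak g^*$. Clearly $\delta^2=\kappa^2=0$. The operator $\delta\kappa+\kappa\delta$ is multiplication by $\sum\xi_{a,Z}\otimes\xi^a$, so it vanishes too.

Filter by $j$. This filtration is finite in each degree, and its graded pieces are $\mathrm{gr}_{p+j}\mathrm{DR}(\mathcal M)\otimes S^j\mathfrak g^*[-2j]$. By (S1), only finitely many of these pieces have cohomology. Thus $\mathcal C_p(\mathcal M)$ is an equivariant complex on $X$ with bounded coherent cohomology, and it is acyclic for $p\gg0$.

**Lemma 2.1.**

(a) *Up to quasi-isomorphism, $\mathcal C_p(\mathcal M)$ does not depend on the equivariant embedding $X\subset Z$.*

(b) *Let $g:Z'\to Z$ be equivariant and smooth of relative dimension $e$. Then $\mathcal C_p(g^\dagger\mathcal M)$ has an increasing filtration with graded pieces*
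$$g^*\mathcal C_{p+i}(\mathcal M)\otimes\Omega^i_g\,[e-i],\qquad i=0,\dots,e.$$

(c) *Let $g:Z\to Z_0$ be a principal $G$-bundle and let $\mathcal M=g^\dagger\mathcal M_0$. Then $\mathcal C_p(\mathcal M)\simeq g^*\mathrm{gr}_p\mathrm{DR}(\mathcal M_0)[r]$.*

*These statements are compatible with any further group action commuting with $G$.*

*Proof.* (a) Compare two embeddings with the diagonal embedding in their product. Let $f$ be one of the two projections. It restricts to an isomorphism on $X$. The differential of $f$ and the map $m\mapsto m\otimes1$ define a morphism of complexes $f_*\mathcal C_p(\mathcal M)\to\mathcal C_p(f_*\mathcal M)$. On the graded pieces for $j$, this is the quasi-isomorphism of (S1).

(b) Vertical vectors act by zero on the graded module of $g^\dagger\mathcal M$. So the elements of $\Lambda T_{Z'}$ with at least $e-i$ vertical factors span a subcomplex. The graded pieces are as stated, because $\omega_g\otimes\Lambda^{e-i}T_g=\Omega_g^i$.

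(c) Here the vertical tangent bundle is $\mathfrak g\otimes\mathcal O$. The terms with $j=0$ and $r$ vertical factors form the subcomplex $g^*\mathrm{gr}_p\mathrm{DR}(\mathcal M_0)[r]$. Filter $\mathcal C_p(\mathcal M)$ by the number of non-vertical factors. On the graded pieces the differential is $\kappa$, which becomes the Koszul differential of $\bigoplus\Lambda^i\mathfrak g^*\otimes S^j\mathfrak g^*$. The only cohomology of that complex lies at $i=j=0$. $\square$

## 3. Approximation by projective maps. Proof of Theorems 1.1 and 1.3

### 3.1. The approximation

In this subsection, $X$ is any $G$-variety with an ample equivariant line bundle and a good quotient $q:X\to Y$. For an equivariant mixed Hodge module $\mathcal M$ on $X$, set
$$a_p=\big(q_*\mathcal C_p(\mathcal M)\big)^G\in D^b_{coh}(Y).$$

**Theorem 3.1.** *Let $n\in\mathbb Z$. There exist a projective morphism $f:\bar U\to Y$, a mixed Hodge module $\mathcal N$ on $\bar U$, an integer $\sigma$, and non-negative integers $h_0=1,h_1,\dots,h_e$ with the following properties.*

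(a) *For every $p$ there is a diagram of quasi-coherent complexes on $Y$*
$$\bigoplus_i a_{p+i}[-2i]^{\oplus h_i}\longrightarrow E_p\longleftarrow Rf_*\,\mathrm{gr}_p\mathrm{DR}(\mathcal N)[\sigma],$$
*in which both arrows have cones concentrated in degrees $\ge n$.*

(b) *There is a diagram of complexes of mixed Hodge modules on $Y$*
$$\bigoplus_i (q^G_*\mathcal M)(-i)[-2i]^{\oplus h_i}\longrightarrow E\longleftarrow f_*\mathcal N[\sigma],$$
*in which both arrows have cones concentrated in degrees $\ge n$.*

(c) *If $\mathcal M$ is pure, then $\mathcal N$ is pure. If $T=\mathbb C^*$ acts on $(X,\mathcal M)$, commuting with $G$, then $f$, $\mathcal N$ and the diagram in* (a) *are $T$-equivariant.*

We also need a statement about cones. A section $u$ has *weight* $k$ if $t^*u=t^ku$ for all $t\in T$. Let $B=B_0\oplus B_+$ be a $T$-module in which the coordinates on $B_0$ have weight $0$ and those on $B_+$ have positive weights.

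**Theorem 3.2.** *Let $f:\bar U\to B$ be a projective $T$-equivariant morphism, and let $\mathcal N$ be a $T$-equivariant mixed Hodge module on $\bar U$. Then the local cohomology groups*
$$H^j_{f^{-1}(B_0)}\big(\bar U,\mathrm{gr}_p\mathrm{DR}(\mathcal N)\big)$$
*have no positive weights.*

Both theorems are proved in Section 4. We first deduce from them the results of the introduction.

### 3.2. Proof of Theorem 1.1

Let $X^{us}=X\setminus X^{ss}$. We have to show that the groups
$$V^j_p=H^j_{X^{us}}\big(X,\mathcal C_p(\mathcal M)\otimes L\big)^G$$
vanish.

Let $\hat X=\operatorname{Spec}\bigoplus_{k\ge0}H^0(X,L^k)$, and let $T$ act on the $k$-th summand with weight $k$. Embed $\hat X$ equivariantly in a $G\times T$-module $A=A_0\oplus A_+$, decomposed as in §3.1. There is a principal $T$-bundle
$$\rho:\hat X\setminus A_0\to X,\qquad \rho_*\mathcal O=\bigoplus_{k\in\mathbb Z}L^k .$$
Let $\hat{\mathcal M}$ be the extension of $\rho^\dagger\mathcal M$ to $A$ by $\mathcal H^0$ of the direct image. It is a $G\times T$-equivariant module. Write $\hat{\mathcal C}_p=\mathcal C_p(\hat{\mathcal M})$ for its Cartan model with respect to $G$.

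Embed $A/\!/G$ equivariantly in a $T$-module $B=B_0\oplus B_+$. Let $N\subset A$ be the preimage of $B_0$. It is the common zero set of the invariants of positive weight. Hence $N\supset A_0$, and $N\cap(\hat X\setminus A_0)=\rho^{-1}(X^{us})$.

*The groups $H^j_N(A,\hat{\mathcal C}_p)^G$ have no positive weights.* Indeed, apply Theorem 3.1 to $A\to A/\!/G$, with $n>j$. The quotient map is affine, so $H^j_N(A,\hat{\mathcal C}_p)^G=H^j_{B_0}(B,a_p)$. Local cohomology is left exact and $h_0=1$. So this group is an equivariant direct summand of
$$H^{j+\sigma}_{f^{-1}(B_0)}\big(\bar U,\mathrm{gr}_p\mathrm{DR}(\mathcal N)\big).$$
Now Theorem 3.2 applies.

*The groups $H^j_{A_0}(A,\hat{\mathcal C}_p)$ have no positive weights.* This follows from Theorem 3.2 for the identity map of $A$, together with the filtration of §2.2.

The long exact sequence of local cohomology for $A_0\subset N$ now shows that
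$$H^*_{N\setminus A_0}\big(A\setminus A_0,\hat{\mathcal C}_p\big)^G\quad\text{has no vectors of weight }1.\tag{3.1}$$

Embed $X$ in a smooth $G$-variety to which $L$ extends equivariantly. For example, one can use the product of an affine space and the projective spaces defined by $L^m$ and $L^{m+1}$, $m\gg0$. The relative cotangent bundle of a principal $T$-bundle has an invariant trivialization. So Lemma 2.1(a),(b) gives a distinguished triangle on $X$
$$\mathcal C_p(\mathcal M)\otimes L[1]\longrightarrow(\rho_*\hat{\mathcal C}_p)_1\longrightarrow\mathcal C_{p+1}(\mathcal M)\otimes L,$$
where the subscript $1$ denotes the part of weight one. By (3.1), the middle term has no $G$-invariant local cohomology along $X^{us}$. Therefore $V_p^j\simeq V_{p+1}^{j-2}$ for all $j$ and $p$. Since $\mathcal C_p(\mathcal M)$ is acyclic for $p\gg0$, all the groups $V_p^j$ vanish. $\square$

### 3.3. Proof of Theorem 1.3

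Put $b_p=\mathrm{gr}_p\mathrm{DR}(q_*^G\mathcal M)$, understood through its truncations. Fix $m$, and apply Theorem 3.1 to $X^{ss}\to Y$. Choose $n$ larger than $m$ plus the dimension of a smooth variety containing $Y$.

Apply $\mathrm{gr}_p\mathrm{DR}$ to the diagram in (b), and compare the result with (a) by means of (S2). For every $p$ we obtain
$$\bigoplus_i(\tau_{\le m-2i}\,a_{p+i})[-2i]^{\oplus h_i}\ \simeq\ \bigoplus_i(\tau_{\le m-2i}\,b_{p+i})[-2i]^{\oplus h_i}.\tag{3.2}$$

We prove that $\tau_{\le m}a_p\simeq\tau_{\le m}b_p$ by descending induction on $p$. For $p\gg0$ both sides are zero. Suppose the claim holds for all larger indices. Then the summands with $i>0$ on the two sides of (3.2) are isomorphic. Since $Y$ is projective, $D^b_{coh}(Y)$ has the Krull–Schmidt property, so these summands can be cancelled. As $h_0=1$, the claim follows for $p$.

The integer $m$ was arbitrary and $a_p$ is bounded, so (1.1) holds. Formula (1.2) follows from (1.1), the projection formula and Theorem 1.1. $\square$

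### 3.4. Proof of the corollaries

Corollary 1.4(a) follows from (1.1) and (S2).

Suppose that $\mathcal M$ is pure. By Theorem 3.1(b),(c), each truncation of $q^G_*\mathcal M$ is a summand of a truncation of a pure complex. By (S4), it is the sum of the shifted pure modules $\mathcal R^b[-b]$. Part (b) now follows from (1.2) and (S5).

In the situation of (c), there is a dense open subset of $Y$ over which $X^{ss}$ is smooth and the fibers of $q$ are orbits with finite stabilizers. Over this subset, $q_*^G\mathrm{IC}_X=\mathrm{IC}_Y[r]$. By (S4), $\mathrm{IC}_Y$ is a summand of $\mathcal R^{-r}$, which proves (c).

If the action is free, then $q_*^G\mathcal M=\mathcal M_0[r]$. So the first assertion of Corollary 1.5 follows from (1.2) and (S5).

For the second assertion, note that $\mathrm{gr}_p\mathrm{DR}(\mathbb D\mathcal M)$ is acyclic for $p>-s$, by (S3). Hence
$$\mathcal C_{-s}(\mathbb D\mathcal M)\simeq\mathrm{gr}_{-s}\mathrm{DR}(\mathbb D\mathcal M)\simeq R\mathcal Hom(F_sM,\omega_X^\bullet).$$
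The module $\mathbb D\mathcal M$ descends to $(\mathbb D\mathcal M_0)(r)$. By (S1) and (S3), its complex $\mathrm{gr}_{-s}\mathrm{DR}$ is $R\mathcal Hom(F_{s+r}M_0,\omega_Y^\bullet)$. It remains to apply the first assertion to $\mathbb D\mathcal M$ and to use Serre duality on $X$ and on $Y$. $\square$

## 4. Proof of Theorems 3.1 and 3.2

### 4.1. Proof of Theorem 3.1

Embed $X$ equivariantly as a closed subset of a smooth quasi-projective variety $Z$ of dimension $d$. Fix a positive integer $c>n+d+r$.

Choose an embedding $G\subset\mathrm{SL}(W)$, with $w=\dim W\ge2$, whose image contains no non-trivial scalars. To obtain one, add to a faithful module the inverse of its determinant and a trivial summand. Let
$$P=\mathbb P(W)^l,\qquad e=\dim P,\qquad h_i=\dim H^{2i}(P).$$
Let $P^\circ\subset P$ be the open set of tuples which are $\mathrm{SL}(W)$-stable for $\mathcal O(1,\dots,1)$ and have trivial stabilizer in $\mathrm{PGL}(W)$. The group $G$ acts freely and properly on $P^\circ$.

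If a tuple is not stable, then some proper subspace of $W$ contains at least $l/w$ of its points. Such tuples have codimension at least $l/w-w^2$. The tuples with non-trivial stabilizer have codimension at least $l-w^2$. So we can choose $l$ such that $\operatorname{codim}(P\setminus P^\circ)\ge c$.

Define
$$f:\bar U=\operatorname{Proj}_Y\bigoplus_{k\ge0}\big(q_*\mathcal O_X\otimes H^0(P,\mathcal O(k,\dots,k))\big)^G\longrightarrow Y.$$
This morphism is projective, and $\bar U$ is the good quotient of an open subset of $X\times P$.

The $G$-stable locus of $P$ is covered by affine open sets $P_u=\{u\ne0\}$ contained in it, where $u$ is an invariant section. Each $X\times P_u$ is the preimage of an open subset of $\bar U$, and $G$ acts properly on it. Hence $U=(X\times P^\circ)/G$ is an open subset of $\bar U$. Its complement $\partial$ is the image of a subset of $X\times(P\setminus P^\circ)$. Therefore
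$$\dim\partial\le d+e-c.\tag{4.1}$$

Let $\pi:X\times P\to X$ be the projection, and put $\mathcal M'=\pi^\dagger\mathcal M$. The restriction of $\mathcal M'$ to $X\times P^\circ$ descends to a mixed Hodge module $\mathcal N^\circ$ on $U$. Let $\mathcal N$ be its intermediate extension to $\bar U$. Put $\sigma=r-e$, $f^\circ=f|_U$, and
$$E_p=Rf^\circ_*\,\mathrm{gr}_p\mathrm{DR}(\mathcal N^\circ)[\sigma],\qquad E=f^\circ_*\mathcal N^\circ[\sigma].$$
Part (a) is a consequence of the next three lemmas.

**Lemma 4.1.** $R\pi_*\mathcal C_p(\mathcal M')[-e]\simeq\bigoplus_i\mathcal C_{p+i}(\mathcal M)[-2i]^{\oplus h_i}$ *as $G$-equivariant complexes.*

*Proof.* Let $C^i$ be the complex
$$\Omega_P^i\to\Omega_P^{i-1}\otimes\mathfrak g^*\to\dots\to\mathcal O_P\otimes S^i\mathfrak g^*,$$
placed in degrees $0,\dots,i$. The groups $H^a(P,\Omega^b)$ vanish for $a\ne b$. So $H^*(P,C^i)$ is concentrated in degree $i$, and it surjects onto $H^i(P,\Omega^i)$. The group $G$ is reductive and acts trivially on the latter space. Hence a basis of $H^i(P,\Omega^i)$ lifts to invariant classes. Each lifted class is an equivariant morphism $\mathcal O_P\to C^i[i]$ in the derived category.

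By the definition of the Cartan model, $\bigoplus_p\mathcal C_p(\mathcal M')[-e]$ is the tensor product over $S\mathfrak g^*$ of $\bigoplus_p\mathcal C_p(\mathcal M)$ and $\bigoplus_iC^i[-i]$. So each lifted class gives a morphism
$$\mathcal C_{p+i}(\mathcal M)[-2i]\to R\pi_*\mathcal C_p(\mathcal M')[-e].$$
This morphism factors through the $i$-th step of the filtration of Lemma 2.1(b). After applying $R\pi_*$ and shifting by $-e$, the $i$-th graded piece of that filtration becomes $\mathcal C_{p+i}(\mathcal M)\otimes H^i(P,\Omega^i)[-2i]$. The morphisms attached to our basis identify it with the sum of $h_i$ copies of $\mathcal C_{p+i}(\mathcal M)[-2i]$. Hence the sum of all these morphisms is an isomorphism. $\square$

**Lemma 4.2.** *Restriction to $X\times P^\circ$ defines a morphism*
$$\big(R(q\pi)_*\mathcal C_p(\mathcal M')[-e]\big)^G\to E_p,$$
*whose cone is concentrated in degrees $\ge c-d-1$.*

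*Proof.* The target is identified with $E_p$ by Lemma 2.1(c), applied on $Z\times P^\circ$. The terms of $\mathcal C_p(\mathcal M')[-e]$ lie in degrees $\ge-d$. Each term is a sum of sheaves $\mathcal F\boxtimes\mathcal E$, with $\mathcal F$ coherent on $X$ and $\mathcal E$ locally free on $P$.

The local cohomology of $\mathcal E$ along $P\setminus P^\circ$ starts in degree $\ge c$. By the Künneth formula, so does that of $\mathcal F\boxtimes\mathcal E$ along $X\times(P\setminus P^\circ)$. Thus the local cohomology of the whole complex lies in degrees $\ge c-d$. Direct images and invariants preserve this bound. $\square$

**Lemma 4.3.** *The cone of the restriction $Rf_*\,\mathrm{gr}_p\mathrm{DR}(\mathcal N)[\sigma]\to E_p$ is concentrated in degrees $\ge c-d-r-1$.*

*Proof.* The complex $K=\mathrm{gr}_{-p}\mathrm{DR}(\mathbb D\mathcal N)$ lies in degrees $\le0$. By (S3), the local cohomology complex of $\mathrm{gr}_p\mathrm{DR}(\mathcal N)$ along $\partial$ is
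$$R\mathcal Hom\big(K,R\underline\Gamma_\partial\,\omega^\bullet_{\bar U}\big).$$
In degree $-i$, the residual complex $\omega^\bullet_{\bar U}$ is a sum of injective hulls at the points of dimension $i$. Hence $R\underline\Gamma_\partial\,\omega^\bullet_{\bar U}$ lies in degrees $\ge-\dim\partial$, and so does the displayed complex. After the shift by $\sigma$, inequality (4.1) gives the lower bound $e-r-\dim\partial\ge c-d-r$. $\square$

This proves (a). The proof of (b) has the same three steps.

First, the projective bundle formula identifies the equivariant direct image of $\mathcal M'[-e]=\mathcal M\boxtimes\mathbb Q_P$ with the left-hand term in (b).

Second, consider the underlying constructible complexes, with the ordinary grading. The local cohomology of $\mathcal M\boxtimes\mathbb Q_P$ along $X\times(P\setminus P^\circ)$ lies in degrees $\ge2c-d$.

Third, the local cohomology of the perverse sheaf $\mathcal N$ along $\partial$ lies in ordinary degrees $\ge-\dim\partial$. After the shift by $\sigma$, it lies in degrees $\ge c-d-r$.

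Direct images preserve these lower bounds. A lower bound for the ordinary grading implies the same bound for the perverse grading. This proves (b).

Finally, smooth pull-back, descent and intermediate extension preserve purity. If $T$ acts, we let it act trivially on $P$. All the constructions used for (a) are then $T$-equivariant. This proves (c). $\square$

### 4.2. Proof of Theorem 3.2

By (S2), there is a spectral sequence
$$H^a_{B_0}\big(B,\mathrm{gr}_p\mathrm{DR}(\mathcal H^bf_*\mathcal N)\big)\ \Longrightarrow\ H^{a+b}_{f^{-1}(B_0)}\big(\bar U,\mathrm{gr}_p\mathrm{DR}(\mathcal N)\big).\tag{4.2}$$
It commutes with the action of $T$, by naturality. If $\mathcal N$ is pure, it degenerates, by (S4).

By (4.2), it suffices to treat the case $\bar U=B$, $f=\mathrm{id}$. Since $T$ is connected and $\mathrm{gr}_p\mathrm{DR}$ is exact, we may also assume that $\mathcal N$ is simple. Let $S$ be its support. If $S\subset B_0$, then $T$ acts trivially on the cohomology of $\mathrm{gr}_p\mathrm{DR}(\mathcal N)$, and we are done. So assume $S\not\subset B_0$.

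Let $x_1,\dots,x_m$ be coordinates on $B_+$, of weights $d_1,\dots,d_m$. Let $T$ act on $\mathbb C^m$ with coordinates $y_i$ of weight one. Let $\tilde B$ be the product of $B_0$ and the blow-up of $\mathbb C^m$ at the origin. The formulas $x_i=y_i^{d_i}$ define a projective equivariant morphism $g:\tilde B\to B$, which is finite and surjective over $B\setminus B_0$. The variety $\tilde B$ is the total space of the line bundle $\mathcal O(-1)$,
$$\varpi:\tilde B\to Q=B_0\times\mathbb P^{m-1},$$
and $g^{-1}(B_0)$ is, as a set, its zero section $Q$.

Choose a dense smooth $T$-stable open set $S^\circ\subset S\setminus B_0$ with two properties. On $S^\circ$, the module $\mathcal N$ is a variation of Hodge structure $\mathcal V$. Moreover, some component $S'$ of the reduced preimage $g^{-1}(S^\circ)$ is a finite étale cover of $S^\circ$.

The group $T$ acts freely on $S'$. So the pull-back of $\mathcal V$ descends to a polarizable variation on $S'/T\subset Q$. Let $\mathcal N_0$ be its intermediate extension to $Q$, and put $\tilde{\mathcal N}=\varpi^\dagger\mathcal N_0$. This is a pure equivariant module.

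Over $S^\circ$, the direct image $g_*\tilde{\mathcal N}$ contains $\mathcal V$. By (S4), $\mathcal N$ is therefore a direct summand of $\mathcal H^0g_*\tilde{\mathcal N}$. The spectral sequence (4.2) for $g$ and $\tilde{\mathcal N}$ degenerates. So it is enough to show that $H^*_Q(\tilde B,\mathrm{gr}_p\mathrm{DR}(\tilde{\mathcal N}))$ has no positive weights.

Apply Lemma 2.1(b) with the trivial group in place of $G$. It shows that $\mathrm{gr}_p\mathrm{DR}(\tilde{\mathcal N})$ is an extension of the two complexes
$$\varpi^*\mathrm{gr}_p\mathrm{DR}(\mathcal N_0)[1]\qquad\text{and}\qquad\varpi^*\mathrm{gr}_{p+1}\mathrm{DR}(\mathcal N_0)\otimes\Omega^1_\varpi .$$
For any complex $K$ on $Q$ with trivial $T$-action,
$$R\Gamma_Q(\tilde B,\varpi^*K)=\bigoplus_{k<0}R\Gamma\big(Q,K\otimes\mathcal O(k)\big)[-1],$$
and the $k$-th summand has weight $k$. The bundle $\Omega^1_\varpi$ is $\varpi^*\mathcal O(1)$, with local generators of weight one. So the first complex contributes only weights $\le-1$, and the second only weights $\le0$. $\square$
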